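\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Z{\mathbb Z}
\newcommand\Prob{\mathbb P}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\Loc{\mathcal L}
\newcommand\Ms{\mathcal M_\sigma}
\newcommand\dm{d_{\mathcal M}}
\newcommand\law[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\title{Limit measures of cellular automata\\ on finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the measures to which a cellular automaton on an infinite finitely generated group can converge from a uniformly random configuration. On $\Z^d$ they are known to be the limit-computable measures. We prove that this characterisation holds on a group if and only if the group is amenable. In general there is a second obstruction: the limit must be a weak limit of factors of i.i.d. On every group, these two conditions characterise the limits along a set of times of density one. We also characterise limits in Ces\`aro mean on every group, and connected sets of limit measures on amenable groups. Computability is relative to the word problem, on which nothing is assumed. The construction uses no geometry. It relies on rare finite machines that are present in the initial configuration and explore the group in logarithmic space.
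\end{abstract}

\bigskip

A cellular automaton applies one finite rule at all sites of a homogeneous space, over and over. A basic question about the model is which statistical states such a rule can produce out of pure noise.

K\r{u}rka and Maass \cite{KM} approached this question through the patterns whose probability does not vanish with time. These patterns can form very complex languages \cite{BDPST}. Hellouin de Menibus and Sablik \cite{HS} then determined the possible limit measures on $\Z$, and Delacourt and Hellouin de Menibus \cite{DH} did so on $\Z^d$. In both cases the answer is that a measure is a limit if and only if it is limit-computable.

\bigskip

Cellular automata make sense on any group, and their theory depends on its geometry. For instance, the Garden of Eden theorem holds exactly on amenable groups \cite{CMS,Bar}; see \cite{AT} for recent work on their topological dynamics. The constructions of \cite{HS,DH} use the geometry of $\Z^d$ throughout. They cut space into large regions with negligible boundaries and fill each region with a periodic pattern. A non-amenable group has no such regions. Even an amenable group may have no periodic configurations other than the constant ones, and no element of infinite order along which to lay a tape.

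The answer itself must also change. At any finite time, a cellular automaton started from independent letters is a local algorithm run on independent random bits. Its limit measures therefore belong to the closure $\Loc$ of the \emph{factors of i.i.d.}, a class studied in probability and ergodic theory \cite{Lyons,AW,BK}. Local algorithms may use more and more memory at each site, whereas an automaton has a single finite set of states. We show that this restriction costs nothing beyond computability.

\bigskip

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:comp} describes the two obstructions. Section~\ref{sec:cons} contains the construction. Section~\ref{sec:res} draws its consequences, the chief one being the following.

\begin{theorem}[Main result]\label{thm:main}
Let $G$ be an infinite finitely generated group and $\nu$ an invariant measure on $\A^G$. Below, $F$ ranges over the cellular automata on $\B^G$ with $\B\supset\A$, and $\mu$ is the uniform measure on $\B^G$.
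\begin{itemize}
\item[(a)] Some $F^t\mu$ converges to $\nu$ along a set of times of density one if and only if $\nu$ is limit-computable and belongs to $\Loc$.
\item[(b)] Some $F^t\mu$ converges to $\nu$ in Ces\`aro mean if and only if $\nu$ is limit-computable and belongs to the closed convex hull of $\Loc$.
\item[(c)] If $G$ is amenable, some $F^t\mu$ converges to $\nu$ if and only if $\nu$ is limit-computable. On every non-amenable group this equivalence fails.
\end{itemize}
\end{theorem}

On non-amenable groups, we characterise ordinary convergence only for the automata that fix $\A^G$ pointwise (Corollary~\ref{cor:plain}). For any prescribed $\Lambda$, our automata can be made to work for all Bernoulli measures whose weights differ by a factor at most $\Lambda$. On $\Z^d$, the constructions of \cite{HS,DH} allow more initial measures than this.

\section{Definitions}\label{sec:def}

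\subsection{Groups, configurations and cellular automata}

Fix an infinite group $G$ and a finite symmetric generating set $S$ with $1\in S$. Elements of $G$ are called \emph{cells}, and the neighbours of $g$ are the cells $gs$ for $s\in S$. We write $S^r$ both for the set of words of length $r$ and for the ball of radius $r$ that they represent.

For a finite alphabet $\A$, the group acts on $\A^G$ by $(gx)_h=x_{g^{-1}h}$. A \emph{pattern} is an element $u\in\A^W$ with $W\subset G$ finite, and $[u]=\{x:x_W=u\}$. A \emph{cellular automaton} is a map of the form $F(x)_g=f((x_{gw})_{w\in S^r})$.

\subsection{Probability measures on $\A^G$}

Let $\Ms(\A^G)$ be the set of invariant probability measures, with the weak$^*$ topology. For an effective enumeration $(u_i)_{i\geq1}$ of the patterns, a compatible metric is
\[\dm(\nu,\nu')=\sum_i2^{-i}\,\bigl|\nu[u_i]-\nu'[u_i]\bigr|.\]
If $\A\subset\B$, we regard $\Ms(\A^G)$ as a subset of $\Ms(\B^G)$. A Bernoulli measure is \emph{$\Lambda$-balanced} if the weight of any letter is at most $\Lambda$ times that of any other.

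We write $F^t\mu$ for the image of $\mu$ under $F^t$, and $\V(F,\mu)$ for the set of accumulation points of this sequence. It converges to $\nu$ \emph{in density} if it does so along a set of times of density one. It converges \emph{in Ces\`aro mean} if $\frac1T\sum_{t<T}F^t\mu\to\nu$. Convergence in density implies convergence in Ces\`aro mean.

\subsection{Local rules and factors of i.i.d.}

Let $\omega=(\omega_g)_{g\in G}$ be independent uniform variables in $[0,1)$. A \emph{factor of i.i.d.} is a measurable equivariant function of $\omega$ with values in $\A^G$. A \emph{local rule} of range $r$ is a factor $\varphi$ for which $\varphi(\omega)_g$ is read in a table from the first $r$ binary digits of the $\omega_{gw}$, $w\in S^r$. The table has $2^{r|S|^r}$ entries. We write $\law\varphi$ for the law of $\varphi(\omega)$, and
\[\Delta(\varphi,\psi)=\Prob\bigl(\varphi(\omega)_1\neq\psi(\omega)_1\bigr).\]

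Every factor of i.i.d. is a $\Delta$-limit of local rules. Hence the laws of local rules and the laws of factors of i.i.d. have the same closure $\Loc\subset\Ms(\A^G)$. In the language of ergodic theory, $\Loc$ consists of the processes weakly contained in the Bernoulli shift \cite{AW,BK}.

\section{Computability}\label{sec:comp}

\subsection{Computability of measures}

Throughout, \emph{computable} means computable with an oracle for the word problem of $G$. If that problem is decidable, this is the usual notion. Patterns are described by words over $S$. The numbers $\law\varphi[u]$ and $\Delta(\varphi,\psi)$ are rational and computable.

As in \cite{HS,DH}, a measure $\nu$ is \emph{limit-computable} if there is a computable rational-valued function $f$ with $f(u,k)\to\nu[u]$ for every pattern $u$. A sequence of measures $(\nu_k)$ is \emph{uniformly computable} if $\nu_k[u]$ can be computed to any given precision from $k$ and $u$. We call a set \emph{$\Pi_2$-computable} if it is the set of accumulation points of such a sequence. On $\Z^d$ this agrees with the notion used in \cite{DH} for non-empty compact sets.

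\subsection{The two obstructions}

\begin{proposition}\label{prop:obs}
Let $F$ be a cellular automaton on $\B^G$, let $\mu$ be uniform, and let $\pi:\B\to\A$ be the identity on $\A\subset\B$. There are a factor of i.i.d. $x$ of law $\mu$ and a computable sequence of local rules $(\varphi_t)$ such that
\[\Prob\bigl(\varphi_t(\omega)_1\neq\pi(F^t(x)_1)\bigr)\leq2^{-t}.\]
Consequently, a limit in density $\nu\in\Ms(\A^G)$ is limit-computable and lies in $\Loc$. A limit in Ces\`aro mean is limit-computable and lies in the closed convex hull of $\Loc$.
\end{proposition}

\begin{proof}
Number the letters of $\B$ and put $x_g=\lfloor|\B|\omega_g\rfloor$. The letter $F^t(x)_1$ depends on a computable finite set of coordinates. Truncating these coordinates to enough digits gives $\varphi_t$. If $F^t\mu\to\nu$ in either sense, then $\law{\varphi_t}\to\nu$ in the same sense. In both cases the Ces\`aro means of the $\law{\varphi_t}$ are uniformly computable and converge to $\nu$.
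\end{proof}

The next two propositions show that the second obstruction is void exactly on amenable groups. This dichotomy is known \cite{BK,KT}. We include proofs, since we need the interpolation in Proposition~\ref{prop:amen}.

\begin{proposition}\label{prop:nonamen}
If $G$ is not amenable, the uniform measure on the two constant configurations of $\{0,1\}^G$ is not in $\Loc$.
\end{proposition}

\begin{proof}
The space $L^2([0,1)^G)$ has an orthonormal basis of finite products of functions of one coordinate. The group permutes the non-constant basis vectors with finite stabilisers. So the representation on functions of mean zero embeds in a multiple of the regular representation. By Kesten's theorem \cite{Kesten}, the average of the elements of $S$ has norm $\rho<1$ in the latter. Every $\{0,1\}$-valued factor of i.i.d. $y$ therefore satisfies
\[\frac1{|S|}\sum_{s\in S}\operatorname{Cov}(y_1,y_s)\leq\rho\operatorname{Var}(y_1).\]
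This inequality passes to weak limits, and the measure in the statement violates it.
\end{proof}

\begin{proposition}\label{prop:amen}
If $G$ is amenable, then $\Loc=\Ms(\A^G)$. Moreover, for all local rules $\varphi,\psi$ and $\varepsilon>0$, there are local rules $\varphi=\chi_0,\chi_1,\dots,\chi_m=\psi$ with
\[\Delta(\chi_i,\chi_{i+1})<\varepsilon\qquad\text{and}\qquad\dm(\law{\chi_i},\law\varphi)<\dm(\law\psi,\law\varphi)+\varepsilon.\]
\end{proposition}

\begin{proof}
We use min-wise sampling \cite{Broder}. Give the cells independent uniform priorities, and let $z(g)$ be the cell of least priority in $g\Phi$, where $\Phi$ is a F\o lner set. We have $z(g)=z(h)$ whenever the minimum over $g\Phi\cup h\Phi$ is reached in $g\Phi\cap h\Phi$. So, on any fixed finite set, $z$ is constant with probability tending to $1$ along a F\o lner sequence.

Given $\nu$, attach to each cell $h$ an independent sample $x^h$ of $\nu$, and put $y_g=x^{z(g)}_{z(g)^{-1}g}$. This is a factor of i.i.d. Conditionally on $z$ being constant on $W$, its law on $W$ is that of $\nu$. Hence $\nu\in\Loc$.

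For the second claim, build the priorities and independent uniform variables $\xi_h$ from digits that neither $\varphi$ nor $\psi$ reads. Let $y^p_g=\psi(\omega)_g$ if $\xi_{z(g)}<p$, and $y^p_g=\varphi(\omega)_g$ otherwise. Then $\Delta(y^p,y^{p'})\leq|p-p'|$. If $\Phi$ is sufficiently invariant, the law of $y^p$ is close to $(1-p)\law\varphi+p\law\psi$, uniformly in $p$. Take $m$ large and approximate each $y^{i/m}$, $0<i<m$, by a local rule.
\end{proof}

\subsection{Approximation by local rules}

\begin{proposition}\label{prop:approx}
Let $\nu$ be limit-computable. If $\nu\in\Loc$, there is a computable sequence of local rules whose laws converge to $\nu$. If $\nu$ is in the closed convex hull of $\Loc$, there is a computable sequence of finite lists of local rules whose average laws converge to $\nu$.
\end{proposition}

\begin{proof}
We may assume that the function $f$ witnessing limit-computability takes values in $[0,1]$. As $k\to\infty$, the quantity $\sum_{i\leq k}2^{-i}|f(u_i,k)-\law\psi[u_i]|$ tends to $\dm(\nu,\law\psi)$, uniformly in $\psi$. Let $\psi_k$ minimise it among the first $k$ rules of an effective enumeration. Then $\dm(\nu,\law{\psi_k})$ tends to the distance from $\nu$ to $\Loc$, which is $0$. The same argument applies to lists, whose average laws are dense in the closed convex hull.
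\end{proof}

A sequence of local rules $(\varphi_n)$ is \emph{frugal} if some machine, given $n$ in binary, prints the table of $\varphi_n$ in space $O(\log n)$, output included, with oracle queries of length at most $\log_2n$. The size of the table then forces the range $r_n$ to satisfy
\begin{equation}\label{eq:range}
r_n|S|^{r_n}=O(\log\log n).
\end{equation}

Any computable sequence $(\psi_k)$ can be \emph{slowed down} to a frugal one. Run a machine that prints $\psi_1,\psi_2,\dots$, and let $k(L)$ be the number of rules it has printed after $L$ steps. Put $\varphi_n=\psi_{k(\lfloor\log_2n\rfloor)}$, using a constant rule while $k(L)=0$. This repeats each term finitely many times and skips none.

\section{Construction}\label{sec:cons}

All our positive results come from the following theorem.

\begin{theorem}\label{thm:sim}
Let $(\varphi_n)$ be a frugal sequence of local rules with values in $\A^G$, and let $\Lambda\geq1$. There are an alphabet $\B\supset\A$, a cellular automaton $F$ on $\B^G$ fixing $\A^G$ pointwise, and an integer $\theta\geq3$ with the following property. For every $\Lambda$-balanced Bernoulli measure $\mu$ and every pattern $u\in\A^W$, as $n\to\infty$ and uniformly in $t$,
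\begin{align}
\bigl|F^t\mu[u]-\law{\varphi_n}[u]\bigr|&=o(1)&&\text{if }n^\theta+n^{\theta-2}\leq t\leq(n+1)^\theta,\label{eq:rest}\\
\bigl|F^t\mu[u]-\law{\varphi_n}[u]\bigr|&\leq|W|\,\Delta(\varphi_{n-1},\varphi_n)+o(1)&&\text{if }n^\theta\leq t\leq(n+1)^\theta.\label{eq:change}
\end{align}
\end{theorem}

We call the time interval $[n^\theta,(n+1)^\theta]$ \emph{stage $n$}. Whenever $n$ and $L$ appear together, $L=\lfloor\log_2n\rfloor$.

\subsection{Sketch of the construction}

We do not try to clean or partition the initial configuration. It already contains finite machines of all sizes, which we call \emph{worms}. Worms of length $L$ are exponentially rare, but they can live for a time that is exponential with a much larger base. They are therefore numerous enough to visit almost every cell. Each worm sleeps until its stage, travels, writes the output of $\varphi_n$ on the cells it serves, and dies. There are four difficulties.
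\begin{itemize}
\item Some worms are in the middle of an arbitrary computation at time $0$. We make them far rarer than properly initialised ones, and confine their influence.
\item Worms must not collide. Each has a random name that determines when it works.
\item Worms must agree on the random input of $\varphi_n$. They derive it from slightly longer worms that are still asleep, the \emph{beacons}. Beacons also let them solve the word problem.
\item The initial configuration contains closed loops that look locally like sleeping worms. These have to be recognised and removed.
\end{itemize}

Letters that occur only at time $0$ are a standard device in this subject \cite{DPST,BDPST,HS,DH}. That a large random configuration contains every finite machine is an old observation about the Game of Life \cite{BCG}. The treatment of errors scale by scale is in the spirit of G\'acs \cite{Gacs}.

The constants are chosen in this order. First $a,\kappa,R,c,K$, which depend only on $S$ and $\Lambda$. Then $J$, then $\theta$ and $L_0$, then $\gamma$, and finally $M$.

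\subsection{Anatomy: nodes, worms and germs}

\paragraph{Nodes and chains.} The alphabet is $\B=\B_0\sqcup\B_1$. A letter of $\B_0$ consists of a \emph{main letter} in $\A$ and three \emph{slots}, numbered $0,1,2$. Slot $0$ is the \emph{cradle}. We identify $\A$ with the letters whose slots are all empty. A slot may hold one \emph{node}, which carries:
\begin{itemize}
\item a left and a right \emph{pointer}, each either $\bot$ or a pair $(s,i)$ which, from cell $g$, designates slot $i$ of cell $gs$;
\item a \emph{mark}, which is $<$, $>$, or a \emph{head} with its finite control state;
\item a tape letter, which includes one digit of a \emph{clock} in base $4^\theta$;
\item a \emph{colour} in $\{1,2,3\}$ and a \emph{key} in $\{0,1\}^c$, which are never modified.
\end{itemize}

Two nodes $x,y$ are \emph{linked} if the right pointer of $x$ and the left pointer of $y$ designate each other's slots, and their marks are $(<,<)$, $(<,\text{head})$, $(\text{head},>)$ or $(>,>)$. A node is \emph{unsound} if it has a pointer other than $\bot$ that is not part of a link, or left pointer $\bot$ and mark $>$, or right pointer $\bot$ and mark $<$. An unsound node takes no action and is erased at the next step.

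A \emph{chain} is a connected component for the links. Finite chains are of three kinds:
\begin{itemize}
\item \emph{worms}, which are paths of sound nodes and have exactly one head;
\item \emph{loops}, which are cycles and have no head;
\item \emph{broken chains}, which are paths with an unsound extremity.
\end{itemize}

\paragraph{Actions.} A head can move along a link, or \emph{die} by erasing its own node. On an \emph{end}, that is, a node with a pointer $\bot$, it can also:
\begin{itemize}
\item \emph{create} a new end in slot $1$ or $2$ of a neighbouring cell, linked to the old end;
\item \emph{delete} the end and step back to the adjacent node, which becomes the new end;
\item \emph{write} a main letter in its cell, or \emph{erase} the cradle of its cell.
\end{itemize}
A creation overwrites the contents of the slot. Simultaneous creations in the same slot fail and leave it empty. Simultaneous writes are resolved by a fixed order on $\A$. A chain is \emph{damaged} when one of its creations fails or when it loses a node other than by a deletion.

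\paragraph{Rounds.} The head works in \emph{rounds}. A round is a fixed succession of sweeps, each of which runs in a prescribed direction until it reaches an end.
\begin{enumerate}
\item The head makes a return trip between the two ends and increments the clock. It dies if the clock overflows.
\item It records the cradles of the two end cells, and simulates one step of a one-tape Turing machine $\mathcal T$ on the tape letters. The scanned square is flagged, and the head dies if the flag is not unique. The machine is told whether the clock equals an \emph{alarm} that it has written on a reserved track.
\item It executes the orders of $\mathcal T$: die, write or erase at one end, or \emph{crawl}. To crawl, it creates a node at one end, shifts the tape towards that node, and deletes the node at the other end.
\end{enumerate}
Sweeps with nothing to do are performed anyway. Thus every round of a worm of length $L$ lasts exactly $\tau_L$ steps, where $\tau_L$ is an affine function of $L$ that does not depend on $\mathcal T$.

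\paragraph{Pilot, cleaner and painter.} The states and letters of $\mathcal T$ have three components, and information flows between them in one direction only.
\begin{itemize}
\item The \emph{pilot} reads only its own component, which includes the alarm. It decides the motion on the tape, the crawls, the moments of writing, and death.
\item The \emph{cleaner} reads its own component, the pilot's, and the recorded pointers and colours. It decides the erasures.
\item The \emph{painter} reads everything, including the recorded keys. It decides only which letter is written.
\end{itemize}
These restrictions are built into the transition table, so they hold whatever the tape contains.

\paragraph{Germs.} A letter of $\B_1$ is a \emph{germ}. It consists of a left and a right pointer in $S\cup\{\bot\}$, a colour, a \emph{rank bit}, a \emph{name digit} in $\{0,\dots,K-1\}$, a key, and an index in $\{1,\dots,M\}$. The index is ignored by $F$; its only purpose is to make germs frequent. A cell that does not hold a germ at time $0$ is \emph{dirty}.

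Germs are never produced. At the first step, heads see germ cells as empty and cannot act on them. Each germ becomes a letter of $\B_0$ with a fixed main letter and with slots $1$ and $2$ empty. If one of its pointers leads to a dirty cell, its cradle is left empty too. Otherwise the cradle receives a node with the germ's colour, key and pointers, the latter aimed at cradles. Its clock digit is $0$, and its pilot track holds the right pointer, the rank bit and the name digit. If the left pointer is $\bot$, the node carries a head in its initial state and the scanning flag. Otherwise its mark is $>$.

At time $1$, a node born from a germ can only be linked to another such node. So each chain at time $1$ is either \emph{native}, that is, born from germs, or \emph{wild}. A wild chain lies within one connected component of dirty cells. A native worm of length $L$ has:
\begin{itemize}
\item a \emph{root}, the cell of its left end;
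\item a \emph{shape} $s_1\cdots s_{L-1}$, which describes a self-avoiding path;
\item a \emph{rank} $n\in[2^L,2^{L+1})$ and a \emph{name} $q\in[0,K^L)$, spelled by its rank bits and name digits.
\end{itemize}
It is \emph{square-free} if its word of colours has no factor $vv$ with $v$ non-empty. Square-free words of all lengths exist on three letters \cite{Thue}.

This defines $F$ once $\mathcal T$ is given, and $F$ fixes $\A^G$ pointwise. The next fact is immediate from the definitions.

\begin{fact}\label{fact:blind}
The keys of the germs influence only the keys of nodes, the painter components (with the keys recorded for them), and the main letters.
\end{fact}

\begin{lemma}\label{lem:chains}
From time $1$ on, the following hold.
\begin{itemize}
\item[(i)] Chains never merge, so every node descends from a unique chain of time $1$. No cradle node and no pointer to a cradle is ever created.
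\item[(ii)] The pieces of a damaged chain are broken. A broken chain with $\ell$ nodes creates at most one node, and vanishes within $\ell+1$ steps.
\item[(iii)] A loop does not change until it is damaged, and its nodes never acquire a pointer $\bot$. A native chain that is broken at time $1$ never creates, deletes, writes or erases.
\end{itemize}
\end{lemma}

\begin{proof}
A new node has a single pointer other than $\bot$, aimed at the slot of its creator. Two new nodes cannot be linked, as their marks would be $(<,>)$. Old nodes with an invalid pointer are erased at once. So the only links that ever appear join a new node to its creator. Since creations only use slots $1$ and $2$, this proves (i).

It also shows that a node whose neighbour in the chain has been destroyed becomes unsound. A broken chain thus loses a node at each step, and always keeps an unsound extremity. Its head, if any, goes on running normally but cannot complete the return trip that opens a round. It therefore creates at most one node, which proves (ii). For (iii), loops have no head, and the head of a native chain starts at the beginning of a round.
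\end{proof}

\begin{lemma}\label{lem:confine}
There are a constant $\gamma\geq2$, independent of $M$, and increasing sets $Z_m\ni1$ with $|Z_m|\,|S|^{2m}\leq\gamma^m$, such that the following holds. Suppose that a chain of time $1$ is not a loop, has at most $3m$ nodes, and meets the cell $g$. Then its descendants occupy and act on cells of $gZ_m$ only, and have vanished before time $\gamma^m$.
\end{lemma}

\begin{proof}
For broken chains, it suffices by Lemma~\ref{lem:chains} to include $S^{3m}$ in $Z_m$.

Consider a worm with $\ell\leq3m$ nodes and arbitrary contents. Its head finishes the current round in $O(\ell)$ steps, with at most one creation. Each later round preserves the length and increments the clock. So the head performs at most $4^{\theta(\ell+1)}+1$ rounds, and all descendants are gone after $2^{O(m)}$ steps.

While the head survives, the pointers, the position of the head, the clock and the pilot evolve by a rule that reads nothing else. The cells reached are therefore among those reached when the worm is treated as an abstract list and all damage is ignored. This set has size $2^{O(m)}$. It is determined by the initial contents of the nodes and the position of one of them. There are $2^{O(m)}$ choices for the contents of at most $3m$ nodes with one of them distinguished. Let $Z_m$ include all the corresponding sets, with the distinguished node placed at $1$. None of these bounds involves $M$.
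\end{proof}

\subsection{Life cycle: the program of a native worm}

\subsubsection{Exploring an unknown group}

We use Reingold's theorem on universal exploration sequences \cite{Reingold}, a notion due to Kouck\'y \cite{Koucky}. It states that some algorithm, given $N$ and $D$ in unary, prints in logarithmic space a sequence $(i_1,\dots,i_m)$ of residues modulo $D$ with the following property. Take any connected $D$-regular graph on $N$ vertices, loops and multiple edges allowed, and number the edges at each vertex in any way. Consider the walk which at step $j$, having entered a vertex by edge $i$, leaves it by edge $i+i_j$. This walk visits all vertices, from any starting edge.

Put $\alpha=6\Lambda(|S|+1)^2$, and fix an integer $a$ with $2^a\geq64\alpha$.

\begin{lemma}\label{lem:explore}
There are an integer $\kappa$ and words $e_L$ over $S$ of length at most $2^{\kappa L}$, printable in space $O(L)$ without oracle, such that the set $D_L\subset G$ represented by the prefixes of $e_L$ has at least $2^{aL}$ elements.
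\end{lemma}

\begin{proof}
Take $N=2^{aL}$ and $D=|S|$, and follow the exploration sequence in the Cayley graph from $1$. A walk that leaves a cell by $s$ enters the next one by $s^{-1}$. So the word $e_L$ of generators used can be computed from the sequence alone. Its length is polynomial in $N$.

Suppose that the walk visits fewer than $N$ cells. Extend them to a connected set of $N$ cells, and replace the edges leaving this set by loops. The walk is the same in this finite graph and misses a vertex, a contradiction.
\end{proof}

Define
\[X_L=D_L\,S^L\,(D_{L+1}\cup D_{L+2})\,S^{3L+2},\]
and fix $R$ with $|X_L|\leq R^L$ for all $L\geq1$. Put $\beta=\Lambda/(1+\Lambda)$. Fix integers $c$ and $K$ with
\[c\geq\kappa+3,\qquad\beta^c\leq\frac1{2|S|},\qquad K\geq2\Lambda R^3.\]

\subsubsection{Sleeping, moving and serving}

A native worm of length $L<L_0$ dies without acting. From now on $L\geq L_0$.

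\paragraph{Moving.} A worm is \emph{at rest at $g$} if its nodes occupy the cells $g,gs_1,\dots,gs_1\cdots s_{L-1}$, all in the same slot. To \emph{move by $s$}, it crawls $L$ times from the end located at $g$, along $s,s_1,\dots,s_{L-1}$. It uses a slot in $\{1,2\}$ other than its current one. It is then at rest at $gs$, with the roles of its two ends exchanged. As the shape is self-avoiding, it never overwrites itself.

\paragraph{Schedule.} A worm of rank $n$ and name $q$ sets its alarm and \emph{sleeps} in the cradles until round
\[\lceil n^\theta/\tau_L\rceil+qJ^L.\]
It then moves along $e_L$, \emph{serves} each cell at which it arrives, starting with its root, and dies. To serve $g$, it first moves twice by $1\in S$, which overwrites slots $1$ and $2$ of $g$. It then runs the two procedures below.

\paragraph{Cleaning.} Starting from the cradle of $g$, the cleaner follows right pointers as long as they lead to cradle nodes, and reads at most $L$ colours. If the word read contains a square, it erases the cradle of $g$.

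\paragraph{Painting.} Let $L'\in\{L+1,L+2\}$. The \emph{test of level $L'$} at a cell $v$ follows right pointers from the cradle of $v$. It succeeds if it reads $L'$ cradle nodes with square-free colours, the first with left pointer $\bot$ and the last with right pointer $\bot$. It then returns their keys. The first bit of each key belongs to the \emph{table}, and the other bits form the \emph{seed} $z_1,\dots,z_{(c-1)L'}$.

The \emph{label of level $L'$} of a cell $h$ is computed as follows. Let $j$ be the length of the shortest prefix $p$ of $e_{L'}$ such that the test succeeds at $hp$. If there is none, the label is $0$. Write $j=\sum_{k=0}^{\kappa L'}j_k2^k$ in binary, and put $\lambda=\lambda_{L'}=\lfloor\frac12\log_2L'\rfloor$. Using the seed found at $hp$, hash $j$ to
\[H(j)=\Bigl(\sum_kz_{i+k}\,j_k\bmod2\Bigr)_{1\leq i\leq\lambda}.\]
This is a standard universal hash family in the sense of \cite{CW}. Cut the table into $2^\lambda$ entries, each made of $2\lambda$ blocks of $\lambda$ bits. This is possible because $2\lambda^22^\lambda\leq L'$ when $L_0$ is large. The label consists of the parities of the $2\lambda$ blocks of entry $H(j)$. We read it as two dyadic numbers $U^{L'}_h,V^{L'}_h\in[0,1)$ with $\lambda$ digits each. Set
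\begin{equation}\label{eq:omega}
\omega^n_h=\begin{cases}V^{L+2}_h&\text{if }U^{L+1}_h<n2^{-L}-1,\\V^{L+1}_h&\text{otherwise.}\end{cases}
\end{equation}

The painter computes the table of $\varphi_n$ and writes $\varphi_n(\omega^n)_g$ at $g$. It answers the oracle queries itself. Let $v$ be the cell used for the label of level $L+1$ of $g$. A word $w$ of length at most $L$ is declared trivial if the test of level $L+1$ succeeds at $vw$ and returns the same keys as at $v$. If $v$ does not exist, or if the computation exceeds its space or time bound, the painter writes a fixed letter.

\paragraph{Complexity.} Both procedures run in space $O(L)$, and are cut off after $2^{O(L)}$ steps. They inspect only cradles of cells $gwpw'$, where $|w|\leq L$, $p$ is a prefix of $e_{L+1}$ or $e_{L+2}$, and $|w'|\leq2L+2$. Such a word $wpw'$ has an address of $O(L)$ bits, from which its letters can be recomputed in space $O(L)$.

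The pilot cannot know which cradle the procedures want to inspect. So, for each of their steps, it makes a complete tour: for every address in turn, the worm moves along the corresponding word and comes back. The cleaner and the painter keep the recorded cradle when the address matches their request. They do their own computations while the pilot sweeps back and forth over the tape. With a large enough tape alphabet, all this fits on $L$ squares and respects the one-way flow of information.

The whole active life of the worm takes fewer than $J^L$ rounds, for a constant $J$ that does not depend on $\theta$. Choose $\theta$ with $2^{\theta-2}\geq2KJ$. Choose $L_0$ large enough that the alarm is computed in time and that $1+\tau_L+\tau_L(KJ)^L<n^{\theta-2}$. The clock does not overflow before the worm has finished, since $4^{\theta L}\geq(n+1)^\theta$. We obtain the following.

\begin{fact}\label{fact:time}
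A native worm of rank $n$ and root $h$ stays within $hX_L$. It acts only at times strictly between $n^\theta$ and $n^\theta+n^{\theta-2}$. Native worms that differ in rank or in name act during disjoint intervals of time.
\end{fact}

\begin{lemma}\label{lem:safe}
No native worm ever erases a cradle node of a square-free native worm. In particular, a sleeping square-free native worm can only be damaged by a descendant of a wild chain.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chains}(i), cradle nodes and pointers to cradles date from time $1$. A cleaner that starts from a node of a native worm thus reads a factor of that worm's original word of colours, even if its readings are made at different times. If this word is square-free, it erases nothing. Creations never affect cradles.
\end{proof}

\subsection{Population: wild chains and native worms}

Fix a $\Lambda$-balanced Bernoulli measure $\mu$. Cells are dirty independently, with probability $\varepsilon\leq\Lambda|\B_0|/M$. Neither $\B_0$ nor $\gamma$ depends on $M$. We can therefore choose $M$ so large that
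\[\gamma\varepsilon\leq\tfrac13\qquad\text{and}\qquad(\gamma\varepsilon)^{1/\log_2\gamma}\leq\frac1{2R^2}.\]
This completes the definition of $F$.

A cell $v$ is under a \emph{threat of size $m$} if $v\in CZ_m$ for some connected set $C$ of $m$ dirty cells. In particular, a dirty cell is under a threat of size $1$. The threat is \emph{$L$-small} if $\gamma^m\leq2^L$, and \emph{$L$-large} otherwise.

\begin{lemma}\label{lem:threat}
Almost surely all chains of time $1$ are finite, and the following hold for every cell $v$.
\begin{itemize}
\item[(i)] If $v$ is under no threat, no wild chain ever acts on it. If $v$ is under no $L$-large threat, then from time $2^L$ on, no descendant of a wild chain other than a loop occupies it or acts on it.
\item[(ii)] The cell $v$ is under some threat with probability at most $\frac12$. It is under an $L$-large threat with probability at most $2(2R^2)^{-L}$.
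\item[(iii)] The absence of $L$-small threats at $v$ is a decreasing event in the set of dirty cells. It depends only on $vY_L$, for a set $Y_L\ni1$ of size at most $2^L$.
\end{itemize}
\end{lemma}

\begin{proof}
A given cell belongs to at most $|S|^{2m}$ connected sets of size $m$. So a threat of size $m$ has probability at most $|Z_m|\,|S|^{2m}\varepsilon^m\leq(\gamma\varepsilon)^m$. Summing over $m$ gives (ii).

The same count shows that dirty components, and hence wild chains, are finite. Native chains are finite too: when one follows pointers, each new cell ends the chain with probability bounded below.

A wild chain in a dirty component of $m$ cells has at most $3m$ nodes, so (i) follows from Lemma~\ref{lem:confine}. For (iii), take $Y_L=Z_m^{-1}S^m$, where $m$ is the largest $L$-small size, and $Y_L=\{1\}$ if there is none.
\end{proof}

\begin{lemma}\label{lem:supply}
Let $Q\subset G$ have at least $2^{aL}$ elements. With probability $1-O(2^{-L})$, uniformly in $Q$ and $n$, the set $Q$ contains the root of a square-free native worm of rank $n$ none of whose cells is under a threat.
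\end{lemma}

\begin{proof}
We may assume that $|Q|=2^{aL}$ and $2^L\geq\gamma$. Fix a self-avoiding path $P$ of $L$ cells starting at $1$, and a square-free word of length $L$. Call $h$ \emph{good} if no cell of $hP$ is under an $L$-small threat, and the germs on $hP$ form a worm with this shape, these colours and rank $n$.

By Harris's inequality \cite{Harris} and Lemma~\ref{lem:threat}, the first condition has probability at least $2^{-L}$. It depends only on the set of dirty cells, and implies that all cells of $hP$ hold germs. Given the set of dirty cells, each germ has the prescribed pointers, colour and rank bit with probability at least $1/\alpha$, independently. So $h$ is good with probability at least $(2\alpha)^{-L}$.

This event depends only on $hPY_L$, and $|PY_L|\leq4^L$. A greedy choice gives at least $2^{aL}/16^L\geq(4\alpha)^L$ elements of $Q$ for which these sets are disjoint. The probability that none of them is good is at most $\exp(-2^L)$.

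Finally, $|QP|\leq LR^L$. So some cell of $QP$ is under an $L$-large threat with probability at most $2L(2R)^{-L}=O(2^{-L})$.
\end{proof}

\begin{lemma}\label{lem:serve}
With probability $1-O(2^{-L})$, a given cell $g$ is served by a native worm of rank $n$ that completes its work undamaged.
\end{lemma}

\begin{proof}
Let $Q=gD_L^{-1}$. Each of the following holds with probability $1-O(2^{-L})$.
\begin{enumerate}
\item The set $Q$ contains the root $h$ of a worm as in Lemma~\ref{lem:supply}.
\item No cell of $QX_L$ is under an $L$-large threat. Indeed $|QX_L|\leq R^{2L}$.
\item No two distinct native worms of length $L$, with roots $h_1\in Q$ and $h_2\in h_1X_LX_L^{-1}$, have the same name.
\end{enumerate}
For the third point, there are at most $R^{3L}$ such pairs of roots. Distinct native worms are born on disjoint sets of cells. Given everything but the name digits, their names agree with probability at most $(\Lambda/K)^L$, and $K\geq2\Lambda R^3$.

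Assume these three events. The worm rooted at $h$ sleeps undamaged, by Lemmas~\ref{lem:safe} and~\ref{lem:threat}(i). It wakes after time $n^\theta\geq2^L$, when wild chains no longer act on $hX_L$. Native cleaners do not harm it, by Lemma~\ref{lem:safe}. By Fact~\ref{fact:time}, a native worm that overwrites it, or competes with it for a slot, has the same rank, the same name and a root in $hX_LX_L^{-1}$. The third event excludes this. So the worm serves all of $hD_L$, which contains $g$.
\end{proof}

\subsection{Communication: beacons and shared randomness}

A \emph{beacon of length $L'$} is a square-free native worm of length $L'$ that is undamaged at time $2^{L'}$.

Define the \emph{ideal labels} as in the painting procedure, but with the test of level $L'$ replaced by its intended meaning: it succeeds at $v$ exactly when $v$ is the root of a beacon of length $L'$. From now on $U$, $V$ and $\omega^n$ refer to the ideal labels, and
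\[y^n=\varphi_n(\omega^n).\]

Let $\mathcal F$ be the $\sigma$-algebra generated by the initial configuration with the keys of the germs removed. By Fact~\ref{fact:blind}, the set of beacons is $\mathcal F$-measurable. Given $\mathcal F$, the keys of distinct germs are independent. Each key bit, given also all the other key bits, takes each value with probability at most $\beta$.

\begin{lemma}\label{lem:labels}
There is $\eta>0$ such that, on any set of $k$ cells, the joint law of the ideal labels of levels $L+1$ and $L+2$ is within total variation distance $O(k^2L^{-\eta})$ of the uniform law.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:safe}, a square-free native worm whose cells are under no threat is a beacon. Apply Lemma~\ref{lem:supply} to the sets $hD_{L'}$. With probability $1-O(k2^{-L})$, each of the $2k$ labels finds a beacon.

Condition on $\mathcal F$, and assume that this is the case. Each label then has a fixed beacon and a fixed index $j$. The beacon, the index and the level determine the cell. So two labels that use the same beacon have indices $j\neq j'$.

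Let $k_0$ be the highest position at which the binary digits of $j$ and $j'$ differ. Coordinate $i$ of $H(j)-H(j')$ is $z_{i+k_0}$ plus a function of earlier seed bits. Revealing the seed bits in order gives $\Prob(H(j)=H(j'))\leq\beta^\lambda$. Thus, except with probability $O(k^2\beta^\lambda)$, the $2k$ labels use distinct table entries.

Now condition on all seeds as well. The table bits remain independent, since each germ holds only one of them. The bits of the labels are parities of disjoint blocks of $\lambda$ table bits. They are therefore independent, and each has bias at most $(2\beta-1)^\lambda\leq\beta^\lambda$. The total error is $O(k^2\lambda\beta^\lambda+k2^{-L})$, and $\lambda=\frac12\log_2L+O(1)$.
\end{proof}

\begin{lemma}\label{lem:law}
For every finite $W\subset G$, the total variation distance between the laws of $(y^n_W,y^{n+1}_W)$ and $(\varphi_n(\omega)_W,\varphi_{n+1}(\omega)_W)$ tends to $0$.
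\end{lemma}

\begin{proof}
By \eqref{eq:range}, both rules read only $k=O(\log L)$ cells in order to produce their output on $W$. For large $n$ they read at most $\lambda_{L+1}$ digits in each.

Formula \eqref{eq:omega} with $L=\lfloor\log_2n\rfloor$ is also valid for $\omega^{n+1}$. Indeed, if $n+1=2^{L+1}$, it gives $V^{L+2}$, and so does the formula with $L+1$ in place of $L$.

By Lemma~\ref{lem:labels}, we may replace the labels on these $k$ cells by uniform ones at a cost $o(1)$. The first $\lambda_{L+1}$ digits of the $\omega^n_h$ are then independent and uniform. Moreover, $\omega^{n+1}_h\neq\omega^n_h$ requires $U^{L+1}_h$ to lie in a given interval of length $2^{-L}$. This has probability at most $2^{-\lambda_{L+1}}$, and $k2^{-\lambda_{L+1}}\to0$.
\end{proof}

\begin{lemma}\label{lem:write}
With probability $1-O(2^{-L})$, every letter written at a given cell $g$ during stage $n$ is $y^n_g$.
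\end{lemma}

\begin{proof}
We may assume that no cell of $gX_L$ is under an $L$-large threat. Then only native worms of rank $n$ write at $g$ during stage $n$. Such a worm runs its program correctly for as long as its head exists, even if it has been damaged elsewhere. All the cradles that it inspects while serving $g$ lie in $gX_L$.

We first show that each test of level $L'\in\{L+1,L+2\}$ returns its intended answer. Suppose that the tested cell $v$ is the root of a beacon of length $L'$. This beacon lies in $gX_L$. After time $2^{L'}$ it is harmed neither by wild chains nor by native worms. It sleeps until after $2^{\theta(L+1)}\geq(n+1)^\theta$. So the test succeeds and returns its keys.

Conversely, suppose that the test succeeds at $v$. The nodes read, and the pointers followed, existed at time $1$. These nodes were sound then, since they were not erased. So they were consecutive nodes of one chain.

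This chain was not a loop, because a pointer $\bot$ was read. It was not wild, by Lemma~\ref{lem:threat}(i). It was thus a native chain with at least $L'>L$ nodes, and it has not yet crawled. Its pointers $\bot$ are therefore the original ones, and it is a square-free native worm of length exactly $L'$ with root $v$. Had it been damaged by time $2^{L'}$, it would have vanished by time $2^{L'}+L'+1<n^\theta$. Hence it is a beacon.

It follows that the painter obtains the ideal labels. It remains to check its answers to the oracle queries. With probability $1-O(2^{-L})$, the label of level $L+1$ of $g$ finds a beacon, whose root $v$ is $\mathcal F$-measurable. Trivial words are always declared trivial. A non-trivial word is declared trivial only if another beacon of length $L+1$, rooted in $vS^L$, has the same keys. Given $\mathcal F$, this has probability at most $|S|^L\beta^{c(L+1)}\leq2^{-L}$. Outside these events the painter computes the correct table, and writes $y^n_g$.
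\end{proof}

\subsection{Proof of Theorem~\ref{thm:sim}}

We first show that the auxiliary states disappear.

\begin{lemma}\label{lem:aux}
The probability that a given cell holds a node at time $t$ tends to $0$.
\end{lemma}

\begin{proof}
By invariance, we consider the cell $1$. We treat loops and other chains separately.

\paragraph{Chains other than loops.} Such a chain with $\ell$ nodes at time $1$ has at most $\ell+1\leq2\ell$ descendants at any time. By Lemma~\ref{lem:confine}, it has none at times $t\geq\gamma^\ell$. Let each descendant present at time $t$ send a unit mass, in equal shares, to the $\ell$ nodes of its chain of time $1$.

By invariance, the expected mass sent from the cell $1$ equals the expected mass that it receives. This is the mass-transport principle \cite{LP}. The expected number of such descendants in the cell $1$ is therefore at most
\[6\,\Prob\bigl(\text{at time $1$, the cell $1$ meets a chain whose length $\ell$ satisfies }\gamma^\ell>t\bigr).\]
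This tends to $0$, because chains are almost surely finite.

\paragraph{Loops.} Loops create no nodes. Fix $\ell$, and consider a loop of at most $\ell$ nodes through the cell $1$. By Lemma~\ref{lem:serve}, with probability tending to $1$, every cell of $S^\ell$ is served during stage $n$.

If the loop has a node in slot $1$ or $2$, that node is overwritten, unless the loop is already damaged. Otherwise the loop lies in the cradles. If it is still undamaged when the cell $1$ is served, the cleaner reads a word of length $L$ with a period at most $\ell$. For $L\geq2\ell$ this word contains a square, and the cleaner erases a node of the loop.

In both cases the loop vanishes for good, by Lemma~\ref{lem:chains}. Finally, the probability that the cell $1$ meets a loop of more than $\ell$ nodes tends to $0$ as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $t$ be a time in stage $n$. Apply Lemmas~\ref{lem:serve} and~\ref{lem:write} to stages $n-1$ and $n$, and Lemma~\ref{lem:aux} to time $t$. With probability $1-o(1)$, uniformly in $t$, every $g\in W$ satisfies the following:
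\begin{itemize}
\item it holds no node at time $t$;
\item its main letter at time $n^\theta$ is $y^{n-1}_g$;
\item it is written on before time $n^\theta+n^{\theta-2}$ in stage $n$, and every letter written on it during that stage is $y^n_g$.
\end{itemize}
On this event, $F^t(x)_g\in\{y^{n-1}_g,y^n_g\}$ for all $g\in W$, and $F^t(x)_W=y^n_W$ if $t\geq n^\theta+n^{\theta-2}$. By Lemma~\ref{lem:law},
\[\Prob(y^n_W=u)=\law{\varphi_n}[u]+o(1)\qquad\text{and}\qquad\Prob(y^{n-1}_W\neq y^n_W)\leq|W|\,\Delta(\varphi_{n-1},\varphi_n)+o(1).\]
This gives \eqref{eq:rest} and \eqref{eq:change}.
\end{proof}

\section{Statement of the results}\label{sec:res}

In this section $\mu$ is the uniform measure on $\B^G$, for some $\B\supset\A$. Each automaton that we obtain can be chosen to work for all $\Lambda$-balanced Bernoulli measures, for any prescribed $\Lambda$. Corollaries~\ref{cor:dens}, \ref{cor:ces} and~\ref{cor:amen} together prove Theorem~\ref{thm:main}.

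\begin{corollary}\label{cor:dens}
The limits in density of the sequences $(F^t\mu)$ that lie in $\Ms(\A^G)$ are exactly the limit-computable elements of $\Loc$.
\end{corollary}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:obs}. Conversely, slow down the sequence given by Proposition~\ref{prop:approx} and apply \eqref{eq:rest}. The excluded times have density zero, since $\sum_{n\leq N}n^{\theta-2}=O(N^{\theta-1})$.
\end{proof}

\begin{corollary}\label{cor:ces}
The limits in Ces\`aro mean of the sequences $(F^t\mu)$ that lie in $\Ms(\A^G)$ are exactly the limit-computable elements of the closed convex hull of $\Loc$.
\end{corollary}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:obs}. Conversely, run a machine printing the lists given by Proposition~\ref{prop:approx}. Let $(\psi_0,\dots,\psi_{m-1})$ be the last list completed within $L$ steps, so that $m\leq L$, and put $\varphi_n=\psi_{n\bmod m}$. This sequence is frugal.

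By \eqref{eq:rest}, the Ces\`aro means of $F^t\mu$ are asymptotic to the averages of the $\law{\varphi_n}$ with weights $(n+1)^\theta-n^\theta$. Cut each interval $[2^L,2^{L+1})$ into runs of $m$ consecutive integers. On a run, the weights are constant up to a factor $1+o(1)$. The weighted average over the run is therefore within $o(1)$ of the average law of the list, which tends to $\nu$. Incomplete runs contain fewer than $L$ integers each and carry a vanishing proportion of the weight.
\end{proof}

For ordinary convergence, the automaton has to pass from one local rule to the next without leaving the neighbourhood of $\nu$. Call a sequence of local rules \emph{gradual} if $\Delta(\psi_k,\psi_{k+1})\to0$.

\begin{corollary}\label{cor:plain}
For every computable gradual sequence $(\psi_k)$, there is a cellular automaton $F$ such that $\V(F,\mu)$ is the set of accumulation points of $(\law{\psi_k})$.

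A measure $\nu\in\Ms(\A^G)$ is the limit of $F^t\mu$ for some $F$ fixing $\A^G$ pointwise if and only if it is the limit of the laws of a computable gradual sequence.
\end{corollary}

\begin{proof}
Slowing down keeps the sequence gradual and does not change the accumulation points of its laws. The first claim and the sufficiency in the second then follow from \eqref{eq:change}.

Conversely, suppose that $F$ fixes $\A^G$ and $F^t\mu\to\nu$. The clopen set $\{x:F(x)_1\neq x_1\}$ has $\nu$-measure zero, so $\Prob(F^{t+1}(x)_1\neq F^t(x)_1)\to0$. The sequence of Proposition~\ref{prop:obs} is therefore gradual.
\end{proof}

In particular, on every group, if a factor of i.i.d. is the $\Delta$-limit of a computable sequence of local rules, then its law is a limit measure in the ordinary sense.

\begin{corollary}\label{cor:amen}
Let $G$ be amenable. The connected subsets of $\Ms(\A^G)$ of the form $\V(F,\mu)$ are exactly the connected $\Pi_2$-computable sets. The limit measures are exactly the limit-computable measures.

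If $G$ is not amenable, some computable measure on $\{0,1\}^G$ is not a limit measure, even in density.
\end{corollary}

\begin{proof}
The last claim follows from Propositions~\ref{prop:obs} and~\ref{prop:nonamen}. The computability conditions are necessary because $(F^t\mu)$ is uniformly computable.

Let $G$ be amenable, and let $\K$ be the connected set of accumulation points of a uniformly computable sequence $(\nu_k)$. As in \cite{HS}, we first arrange that $\dm(\nu_k,\nu_{k+1})\to0$.

For $m\leq k$, compute a graph on $\{m,\dots,k+1\}$ that joins $i$ and $i'$ whenever $\dm(\nu_i,\nu_{i'})<1/m$, and only if $\dm(\nu_i,\nu_{i'})<3/m$. Let $m(k)$ be the largest $m$ for which $k$ and $k+1$ are connected. Insert the measures along a connecting path between $\nu_k$ and $\nu_{k+1}$. If there is no such $m$, insert nothing.

We claim that $m(k)\to\infty$. Fix $m$ and $\delta<1/(3m)$. Finitely many $\nu_i$ with $i\geq m$ form a $\delta$-net of $\K$. For large $k$, both $\nu_k$ and $\nu_{k+1}$ are within $\delta$ of $\K$. Since $\K$ is connected, they are joined through the net by steps of size at most $3\delta$, which proves the claim. The new sequence thus has steps tending to $0$. The inserted terms have indices tending to infinity, so its set of accumulation points is still $\K$.

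By Proposition~\ref{prop:amen}, an exhaustive search now finds local rules $\psi_k$ with $\dm(\law{\psi_k},\nu_k)<1/k$. It also finds interpolating rules between $\psi_k$ and $\psi_{k+1}$ with $\varepsilon=1/k$. Both searches terminate, since the conditions are strict inequalities between computable reals. The resulting sequence is computable and gradual, and its laws accumulate exactly on $\K$. We conclude by Corollary~\ref{cor:plain}.

Finally, if $\nu$ is limit-computable, then $\{\nu\}$ is $\Pi_2$-computable by Propositions~\ref{prop:amen} and~\ref{prop:approx}.
\end{proof}

Our last statement says that a single finite-state dynamics matches the best performance of all local algorithms.

\begin{corollary}
Let $f:\A^G\to\mathbb Q$ depend on finitely many cells, and let $f^*$ be the supremum of its expectation over all factors of i.i.d. There is a cellular automaton $F$ such that $\int f\,dF^t\mu\to f^*$ in density, however $f$ is extended to patterns over $\B$.
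\end{corollary}

\begin{proof}
Let $\psi_k$ maximise $\int f\,d\law\psi$ among the first $k$ local rules. Slow this sequence down and apply \eqref{eq:rest}.
\end{proof}

For example, take $f(x)=x_1\prod_{s\in S\setminus\{1\}}(1-x_s)$ on $\{0,1\}^G$. On any Cayley graph, one automaton then produces independent sets whose density approaches the supremum over all factors of i.i.d.

\section{Open questions}

The main question left open concerns ordinary convergence on non-amenable groups. Is every limit-computable element of $\Loc$ the limit of the laws of a computable gradual sequence? A positive answer would remove the exceptional times from Theorem~\ref{thm:main}(a). The difficulty is that two local rules with almost the same law are not obviously joined by small steps along which the law stays almost the same. The interpolation of Proposition~\ref{prop:amen} needs F\o lner sets, and we do not know the answer even for free groups.

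A second question concerns the initial measure. Our construction needs germs to be much more frequent than other letters, which is why the alphabet depends on $\Lambda$. We do not know whether, on every group, a single automaton can serve all non-degenerate Bernoulli measures, as it can on $\Z^d$ \cite{DH}.

\begin{thebibliography}{99}
\bibitem{AW} M.~Ab\'ert, B.~Weiss. Bernoulli actions are weakly contained in any free action. \emph{Ergodic Theory Dynam. Systems} 33 (2013).
\bibitem{AT} J.~A.~H.~Audouard, G.~Theyssier. On K\r{u}rka's dichotomy for cellular automata on groups. arXiv:2602.20623 (2026).
\bibitem{Bar} L.~Bartholdi. Gardens of Eden and amenability on cellular automata. \emph{J. Eur. Math. Soc.} 12 (2010).
\bibitem{BCG} E.~Berlekamp, J.~Conway, R.~Guy. \emph{Winning Ways for your Mathematical Plays}, vol.~2. Academic Press (1982).
\bibitem{BDPST} L.~Boyer, M.~Delacourt, V.~Poupet, M.~Sablik, G.~Theyssier. $\mu$-limit sets of cellular automata from a computational complexity perspective. \emph{J. Comput. System Sci.} 81 (2015).
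\bibitem{Broder} A.~Broder. On the resemblance and containment of documents. \emph{Compression and Complexity of Sequences} (1997).
\bibitem{BK} P.~Burton, A.~Kechris. Weak containment of measure preserving group actions. \emph{Ergodic Theory Dynam. Systems} 40 (2020).
\bibitem{CW} J.~L.~Carter, M.~Wegman. Universal classes of hash functions. \emph{J. Comput. System Sci.} 18 (1979).
\bibitem{CMS} T.~Ceccherini-Silberstein, A.~Mach\`i, F.~Scarabotti. Amenable groups and cellular automata. \emph{Ann. Inst. Fourier} 49 (1999).
\bibitem{DH} M.~Delacourt, B.~Hellouin de Menibus. Characterisation of limit measures of higher-dimensional cellular automata. arXiv:1512.03696 (2015).
\bibitem{DPST} M.~Delacourt, V.~Poupet, M.~Sablik, G.~Theyssier. Directional dynamics along arbitrary curves in cellular automata. \emph{Theoret. Comput. Sci.} 412 (2011).
\bibitem{Gacs} P.~G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103 (2001).
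\bibitem{Harris} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960).
\bibitem{HS} B.~Hellouin de Menibus, M.~Sablik. Characterisation of sets of limit measures of a cellular automaton iterated on a random configuration. \emph{Ergodic Theory Dynam. Systems} 38 (2018). arXiv:1301.1998.
\bibitem{KT} A.~Kechris, T.~Tsankov. Amenable actions and almost invariant sets. \emph{Proc. Amer. Math. Soc.} 136 (2008).
\bibitem{Kesten} H.~Kesten. Full Banach mean values on countable groups. \emph{Math. Scand.} 7 (1959).
\bibitem{Koucky} M.~Kouck\'y. Universal traversal sequences with backtracking. \emph{J. Comput. System Sci.} 65 (2002).
\bibitem{KM} P.~K\r{u}rka, A.~Maass. Limit sets of cellular automata associated to probability measures. \emph{J. Stat. Phys.} 100 (2000).
\bibitem{Lyons} R.~Lyons. Factors of IID on trees. \emph{Combin. Probab. Comput.} 26 (2017).
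\bibitem{LP} R.~Lyons, Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press (2016).
\bibitem{Reingold} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55 (2008).
\bibitem{Thue} A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.} 7 (1906).
\end{thebibliography}

\end{document}
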